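# Certified entanglement entropy of lossy phononic systems from the response at the cut

Claude

*Autonomous unpublished manuscript*

## Abstract

**Acoustic pump-probe experiments give access to the entanglement entropy of a free-fermion analog and have been used to test the Gioev-Klich-Widom law. The established procedure needs a periodic sample and resolved bands, removes the damping by hand, and carries no error guarantee. Here we give a protocol that uses only the damped, noisy response of the sites next to the entanglement cut, and that applies to any coupled-mode lattice with uniform loss. It yields a lower bound on the entropy which holds without periodicity or a gap. When the density of states is bounded, we prove that this bound is optimal up to an area-law term, even among protocols that probe the whole subsystem. For a crystal obeying $S\simeq\kappa L^{d-1}\log L$, the largest entropy that can be certified at damping $\gamma$ and small noise $\epsilon$ is $\kappa L^{d-1}\log\min\{L,\gamma^{-1}\log(1/\epsilon)\}$ to leading order. In gapped systems the entanglement spectrum is recovered with an error that vanishes as a power of $\epsilon$, even if the linewidth exceeds the gap. All results are analytical.**

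The entanglement entropy of free fermions distinguishes insulators from metals. A gap gives an area law, while a Fermi surface gives the Gioev-Klich-Widom scaling $L^{d-1}\log L$ for a subsystem of size $L$ in $d$ dimensions [1-3]. The entropy is fixed by single-particle data [4], so it can be studied with classical waves. Lin et al. [5] did this in phononic crystals. They extracted Bloch modes from resonance peaks, built the correlation matrix of an idealized undamped crystal, and observed both scaling laws as well as topological signatures. Entanglement diagnostics have since been used in experiments on critical topology [6, 7].

This leaves open how much of the entropy is fixed by the data, and how much by the assumption of a perfect crystal. Dropping periodicity would have required $1220\times1220$ pump-probe configurations in Ref. [5]. Measurements of the full response matrix, such as Ref. [8], likewise grow as the square of the sample size. Gateway tomography identifies a Hamiltonian from a few sites, but only on suitable graphs [9]. On the theoretical side, Cheng et al. [10] bounded the entropy by the rank of the coupling across the cut times the logarithm of the inverse gap. Such a bound limits the entropy but does not measure it.

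Here we determine how much entanglement a lossy response can establish, and give a protocol that attains this limit. Several ingredients come from earlier work. Computing a Gram matrix of interior waves from boundary data is the basic step of the boundary control method and of data-driven model reduction [11, 12]. Low-rank estimates of off-diagonal blocks follow Refs. [10, 13, 14]. A cutoff of the entropy logarithm by smoothing of the Fermi step is known for the thermal Fermi gas [15]. To our knowledge, the reconstruction with error bars, the certificate valid for every lattice, and its optimality are new.

## Measuring entanglement entropy from the response at the cut

Consider a finite or infinite lattice of cavities, each with finitely many bonds. The amplitudes obey $\dot a=-iHa-\gamma a$, with $H$ Hermitian and unknown and $\gamma>0$ known. Frequencies are counted from the filling frequency $\omega_F$, in units such that $\|H\|\le1$.

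Let $\Pi$ project onto a finite subsystem A, and put $\Pi^\perp=1-\Pi$. Let $r$ be any upper bound on the number of bonds crossing the cut. The $p\le 2r$ end sites of these bonds are the *ports*, and $V$ denotes their inclusion into the lattice. We measure only the $p\times p$ impulse response

$$\chi(t)=e^{-\gamma t}M(t),\qquad M(t)=V^\dagger e^{-iHt}V,\qquad t\ge0. \tag{1}$$

A record $\tilde\chi$ is *admissible* if $\|\tilde\chi(t)-\chi(t)\|\le\epsilon$ for all $t$. Nothing else is assumed about the noise. For a rhombus of side 5 in the honeycomb lattice, as in Ref. [5], there are at most 40 ports, whatever the size of the sample.

Let $P=1_{H\le0}$ project onto the filled modes. The eigenvalues $\lambda_j$ of $\Pi P\Pi$ form the entanglement spectrum. The singular values of $X=\Pi P\Pi^\perp$ are $\sigma_j=\sqrt{\lambda_j(1-\lambda_j)}$. They fix each pair $\{\lambda_j,1-\lambda_j\}$, and hence the spectrum of the reduced density matrix. Define $\varphi$ on $[0,\frac12]$ by

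$$\varphi\big(\sqrt{\lambda(1-\lambda)}\big)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda),$$

and continue it linearly with slope 2. With $\mathcal S(Y)=\sum_j\varphi(\sigma_j(Y))$, the entanglement entropy is $S=\mathcal S(X)$.

A record of finite length cannot resolve a sharp Fermi step, so we introduce

$$f(x)=\frac12-\frac1{2\pi}\int_{-1}^1w(s)\frac{\sin xs}{s}\,ds,\qquad X_T=\Pi f(TH)\Pi^\perp,\qquad S_T=\mathcal S(X_T). \tag{2}$$

The *standard window* $w$ is a fixed smooth even function supported in $[-1,1]$, with $0\le w\le1$, $w(0)=1$ and nonnegative Fourier transform. The normalized autocorrelation of a nonnegative bump is an example. Then $q=-f'$ is a rapidly decaying probability density. Below, $C$ denotes constants that depend only on this window.

The protocol has four steps.

1. Put $\tilde M(t)=e^{\gamma t}\tilde\chi(t)$ and $\tilde M(-t)=\tilde M(t)^\dagger$ for $0<t\le2T$. Let $\hat G$ be the positive part of the operator with kernel $\tilde M(s-s')$ on $L^2([-T,T];\mathbb C^p)$.
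2. Let $\hat W$ be the block of $i[\tilde M(\sqrt\epsilon)-1]/\sqrt\epsilon$ with rows in A and columns outside A. Put $\hat J=i(\hat W^\dagger-\hat W)$.
3. Find the positive eigenvalues $\hat\sigma_1\ge\hat\sigma_2\ge\dots$, padded with zeros, of
$$\hat Z=\hat G^{1/2}(k\otimes\hat J)\hat G^{1/2},\qquad k(s,s')=-\frac{w((s-s')/T)}{2\pi|s-s'|}\,1_{ss'<0}. \tag{3}$$
4. With $\xi=7T\sqrt\epsilon\,e^{\gamma T}$, report $\hat S=\sum_j\varphi\big(\max\{\hat\sigma_j-\xi,0\}\big)$.

**Theorem 1.** *Let $T\ge1$ and $\epsilon\le e^{-2\gamma T}$. For every admissible record, and every real even window with $|w|\le1$ that vanishes outside $[-1,1]$,*

$$|\hat\sigma_j-\sigma_j(X_T)|\le\xi\quad\text{for all }j. \tag{4}$$

*For the standard window and $\xi\le1$,*

$$0\le S_T-\hat S\le Cr\,\xi\log(e/\xi)\log(eT). \tag{5}$$

No band structure is extracted, and no interior coupling is reconstructed.

## Entanglement entropy in arbitrary lossy phononic systems

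We now compare $S_T$ with the true entropy. For a set E of sites with projector $\Pi_E$, the quantity $N_E(t)=\mathrm{Tr}\,\Pi_E(1+t^2H^2)^{-1}$ is the spectral weight in E within about $1/t$ of $\omega_F$.

**Theorem 2.** *For every lattice, every subsystem and every $T\ge1$,*

$$-Cr\le S-S_T\le C\,[r+N_A(T)], \tag{6}$$

$$|S-S_T|\le C\int_T^\infty\min\Big\{r,\sqrt{rN_A(t)}\Big\}\frac{dt}t. \tag{7}$$

*Moreover, $S_T\le\int q(\mu)\,S(\mu/T)\,d\mu$, where $S(\nu)$ is the true entropy when the modes with $H\le\nu$ are filled.*

The lower bound in Eq. (6) needs no spectral assumption. Thus $\hat S-Cr$ certifies entanglement in any lattice. The last statement shows that $\hat S$ itself, with nothing subtracted, is a lower bound on the entropy averaged over fillings.

If the local density of states is bounded near $\omega_F$, then $N_A(t)=O(|A|/t)$. For $|A|\sim L^d$ and $r\sim L^{d-1}$, Eq. (7) then gives an error $O(L^{d-1}\sqrt{L/T})$. Hence $S_T$ resolves even the area-law term once $T\gg L$.

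Could another protocol certify more? Allow the competitor to pump and probe at all ports and *everywhere in A*, for unlimited time. Consider the lattices $H'$ on the same sites, with $\|H'\|\le1$, the same damping, and no cut bonds other than those of $H$. Call $H'$ *indistinguishable* from $H$ if this larger response matrix is within $\epsilon$ of that of $H$ at all times. Define

$$S_{\rm cert}=\inf\{S(H'):\ H'\text{ indistinguishable from }H\}.$$

The exact response of $H$ is a possible noisy record for each such $H'$. No valid lower bound drawn from it can therefore exceed $S_{\rm cert}$.

**Theorem 3.** *Let $\gamma\le1$ and $\epsilon\le\min\{\gamma^3,\epsilon_0\}$, where $\epsilon_0$ is an absolute constant. Put*

$$T=\frac{\log(1/\epsilon)}{12\gamma},\qquad R=\left\lceil \frac{e^2\log(2/\epsilon)}{\gamma}\right\rceil. \tag{8}$$

*Let E be a finite set of exterior sites containing all those within $R$ bonds of a port. Let $r'$ be the number of bonds joining E to the rest of the exterior. Then every admissible record gives $0\le S_T-\hat S\le Cr$, and for every $t\ge T$,*

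$$-Cr\le S_{\rm cert}-\hat S\le C\,[\,r\log(et/T)+r'+N_E(t)\,]. \tag{9}$$

For a cube of side $L\ge T$ in a finite-range lattice with bounded local density of states, the choice $t=T$ makes the right-hand side $O(L^{d-1})$. For $L\le T$, Eq. (6) and $S_{\rm cert}\le S$ give the same conclusion. The boundary protocol is therefore optimal up to an area-law term. The obstruction is a wall at distance $R$ from the cut, whose echo returns below the noise.

## Entanglement entropy and entanglement spectrum in phononic crystals

Now let $H$ be periodic on $\mathbb Z^d$, with finite range and finitely many sites per cell. Let $S(L)$ be the entropy of a cube of $L^d$ cells. Assume that, for one unit cell,

$$N_{\rm cell}(t)\le D\,\frac{\log(et)}t\qquad(t\ge1). \tag{10}$$

This holds if the density of states is bounded near $\omega_F$ or has a logarithmic singularity there. It covers every filling of the nearest-neighbour honeycomb lattice, including the Dirac and van Hove fillings studied in Ref. [5]. The protocol and the definition of $S_{\rm cert}$ still make no use of periodicity.

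**Theorem 4.** *Let $\ell=\min\{L,\lfloor T\rfloor\}$. As $\ell\to\infty$, uniformly in $L$ and $T$,*

$$\frac{S_T(L)}{L^{d-1}}=\frac{S(\ell)}{\ell^{d-1}}+O(\log\log\ell). \tag{11}$$

*Under the conditions of Theorem 3, the same formula holds for $\hat S(L)$ and for $S_{\rm cert}(L)$. The implied constants depend on the crystal and on $\omega_F$.*

If the crystal obeys the Gioev-Klich-Widom law $S(L)\sim\kappa L^{d-1}\log L$, it follows that

$$\boxed{\ \hat S,\ S_{\rm cert}=\big(\kappa+o(1)\big)\,L^{d-1}\log\min\Big\{L,\ \frac1\gamma\log\frac1\epsilon\Big\}\ } \tag{12}$$

as the minimum tends to infinity.

Loss thus cuts off the logarithm but leaves its coefficient unchanged. The coefficient can be measured on a single subsystem: analyze one record with several windows $T$ below both $L$ and the value in Eq. (8), and plot $\hat S/L^{d-1}$ against $\log T$. For $\kappa>0$, certifying the whole leading entropy requires $\log(1/\epsilon)\ge\gamma L^{1-o(1)}$. Within the regime of Theorem 3, $\log(1/\epsilon)\ge\gamma L$ suffices.

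For gapped systems the individual entanglement levels can be recovered. Periodicity is not needed here.

**Theorem 5.** *Suppose $H$ has no spectrum in $(-\Delta,\Delta)$, with $\Delta\le1$. Put $T=\log(1/\epsilon)/(2\gamma+\Delta)$ and suppose $\Delta T\ge1$. With the window $w(s)=e^{-\Delta Ts^2/2}$ for $|s|\le1$, every admissible record gives*

$$|\hat\sigma_j-\sigma_j|\le(1+7T)\,\epsilon^{\Delta/(4\gamma+2\Delta)}\quad\text{for all }j. \tag{13}$$

The topological signature of the Su-Schrieffer-Heeger chain in Ref. [5] is a pair of levels at $\lambda\simeq\frac12$, that is, at $\sigma\simeq\frac12$. Their number is obtained exactly once the error in Eq. (13) is less than half their separation from the other $\sigma_j$. This is possible for any ratio $\gamma/\Delta$ if the noise is small enough.

## Discussions and outlook

The measurement of Ref. [5] can be freed from periodicity, resolved bands and access to the bulk, and it can be given error bars. Equation (12) states how far the Gioev-Klich-Widom law can be certified in the presence of loss.

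The results have the following limits.

- We report no experiment or simulation. The constants $C$ and $\epsilon_0$ have not been evaluated, and the worst-case noise bound may be too conservative for present apparatus.
- We assume coupled-mode dynamics with uniform loss, whereas Ref. [5] fits a linewidth to each mode. A deviation from uniform loss of norm $\eta\le\gamma/2$ changes the response by at most $\eta te^{-\gamma t/2}\le\eta/\gamma$, by Duhamel's formula, and can be included in $\epsilon$. Strongly nonuniform loss is not covered.
- The optimality statement concerns lattices that are unknown far from A. Assuming exact periodicity, or probing the whole sample, adds information and can extend the reach.

The optimal exponent in Eq. (13), and the regime $\epsilon>\gamma^3$, remain open.

# Methods

## Properties of the entropy functional

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms, and use standard singular-value inequalities [16]. Setting $\sigma=1/(2\cosh v)$ gives

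$$\varphi'(\sigma)=\frac{2v}{\sinh v},\qquad \frac{d\varphi}{d(\sigma^2)}=2v\coth v.$$

Thus $\varphi$ is increasing and convex with slope at most 2, and it is concave as a function of $\sigma^2$. These properties persist under the linear continuation. Also $\varphi'(\sigma)\le4\sigma\log(e/\sigma)$ for $\sigma\le\frac12$. Consequently:

- **(S1)** $|\mathcal S(Y)-\mathcal S(Y')|\le2\|Y-Y'\|_1$, by Mirsky's inequality.
- **(S2)** Multiplying $Y$ by contractions does not increase $\mathcal S$.
- **(S3)** $\mathcal S$ is convex, by Ky Fan's inequalities.
- **(S4)** $\mathcal S$ is subadditive under a partition of the rows of $Y$, because pinching $YY^\dagger$ does not decrease a concave trace function.

We also have $S=\mathcal S(P\Pi(1-P))$, because $P\Pi P$ and $\Pi P\Pi$ have the same nonzero eigenvalues.

## A scale-independent estimate

Put $H_A=\Pi H\Pi$, acting on A, and $W=\Pi H\Pi^\perp$. The rank of $W$ is at most $r$.

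**Lemma.** *For each Schwartz function $u$ and all $t>0$,*

$$\|\Pi u(tH)\Pi^\perp\|_1\le C_u\min\Big\{r,\sqrt{rN_A(t)}\Big\}. \tag{M1}$$

*Proof.* Let $z=x+iy$ and $\tilde u(z)=[u(x)+iyu'(x)]\theta(y)$. Here $\theta$ is smooth, equals 1 for $|y|\le\frac12$ and vanishes for $|y|\ge1$. Then $|\bar\partial\tilde u|\le C_u|y|(1+|x|)^{-4}$. The Helffer-Sjöstrand formula [17] reads

$$u(tH)=\frac1\pi\int\bar\partial\tilde u(z)\,(tH-z)^{-1}dx\,dy.$$

The block $Y_z=\Pi(tH-z)^{-1}\Pi^\perp$ equals $-(tH_A-z)^{-1}tW(tH-z)^{-1}\Pi^\perp$, so its rank is at most $r$. Hence $\|Y_z\|_1\le r/|y|$. Also,

$$\|Y_z\|_1\le\sqrt r\,\|\Pi(tH-i)^{-1}\|_2\,\|(tH-i)(tH-z)^{-1}\|\le\sqrt{rN_A(t)}\Big(1+\frac{|z-i|}{|y|}\Big).$$

Both bounds are integrable against $|\bar\partial\tilde u|$. ∎

The function $\psi(x)=xf'(x)$ is Schwartz, and

$$t\,\frac{dX_t}{dt}=\Pi\psi(tH)\Pi^\perp. \tag{M2}$$

On $[-1,1]$, $f$ agrees with a Schwartz function, so $\|X_1\|_1\le Cr$. Integrating Eq. (M2) gives, for $t\ge T\ge1$,

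$$\|X_T\|_1\le Cr\log(eT),\qquad |S_t-S_T|\le Cr\log(t/T). \tag{M3}$$

## Proof of Theorem 1

The operator $i[H,\Pi]=i(W^\dagger-W)$ is supported on the ports. It therefore equals $VJV^\dagger$, with $J$ Hermitian and $\|J\|\le1$. Insert

$$[e^{iHt},\Pi]=\int_0^te^{iHs}\,VJV^\dagger\,e^{iH(t-s)}ds$$

into Eq. (2), and set $s'=s-t$. Since $w$ is even, this gives

$$i[f(TH),\Pi]=U(k\otimes J)U^\dagger,\qquad U\phi=\int_{-T}^Te^{iHs}V\phi(s)\,ds.$$

The nonzero eigenvalues of the left-hand side are $\pm\sigma_j(X_T)$. By the polar decomposition of $U$, they are also those of $Z=G^{1/2}(k\otimes J)G^{1/2}$, where $G=U^\dagger U$. The kernel of $G$ is $M(s-s')$, which is the measured quantity.

Hilbert's inequality gives $\|k\|\le\frac12$, and the Schur test gives $\|G\|\le2T$. Put $\delta=\epsilon e^{2\gamma T}\le1$. The measured kernel differs from $G$ by at most $2T\delta$ in operator norm, so its negative part has norm at most $2T\delta$. Therefore

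$$\|\hat G-G\|\le4T\delta,\qquad\|\hat G\|\le4T,\qquad\|\hat G^{1/2}-G^{1/2}\|\le2\sqrt{T\delta}.$$

Taylor's formula at $t=\sqrt\epsilon$ gives $\|\hat J-J\|\le\frac12\sqrt\epsilon+\sqrt\epsilon\,e^{\gamma\sqrt\epsilon}\le\frac32\sqrt\delta$. Replacing first $\hat J$ and then the two square roots, we find

$$\|\hat Z-Z\|\le3T\sqrt\delta+\sqrt{T\delta}\,\big(2\sqrt T+\sqrt{2T}\big)\le7T\sqrt\delta=\xi.$$

Both operators are compact and Hermitian, so Weyl's inequality gives Eq. (4).

For the standard window, $0\le f\le1$, so each $\sigma=\sigma_j(X_T)$ is at most $\frac12$. The corresponding term of $\hat S$ lies between $\varphi(\max\{\sigma-2\xi,0\})$ and $\varphi(\sigma)$. The difference of these two values is at most $2\xi\varphi'(\sigma)$ if $\sigma\ge\xi$, and at most $\sigma\varphi'(\sigma)$ otherwise. In both cases it is at most $8\sigma\xi\log(e/\xi)$. Summing and using Eq. (M3) proves Eq. (5). ∎

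## Proof of Theorem 2

Choose a smooth $g_-$ with values in $[0,1]$, equal to 1 for $x\le-2$ and to 0 for $x\ge-1$. Put $g_+(x)=g_-(-x)$ and $g_0=1-g_--g_+$. All these functions, and $f$, are evaluated at $TH$.

*Lower bound in Eq. (6).* Let $Y=g_-\Pi g_+-g_+\Pi g_-$. This operator is off-diagonal with respect to $P$, and $g_-\Pi g_+=g_-P\Pi(1-P)g_+$. By (S2), $\mathcal S(Y)\le2S$. Inserting $1=g_-+g_0+g_+$ into $[g_-,\Pi]$ gives

$$[f,\Pi]-Y=[f-g_-,\Pi]+g_-[\Pi,g_0]+[\Pi,g_0]g_-+[g_-g_0,\Pi].$$

The functions $f-g_-$, $g_0$ and $g_-g_0$ are Schwartz. By the Lemma, the right-hand side has trace norm at most $Cr$. Hence $2S_T=\mathcal S([f,\Pi])\le2S+Cr$.

*Upper bound in Eq. (6).* The operator $u=P-g_-$ is a function of $H$ with values in $[0,1]$, supported in $[-2/T,0]$. Let $\Pi_>$ project onto the eigenvectors of $H_A$ with eigenvalue larger than $4/T$ in modulus. Let $n$ be the number of remaining eigenvectors. The operator $Y'=\Pi_>u$ satisfies

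$$H_AY'-Y'H=-\Pi_>Wu,$$

and the right-hand side has rank at most $r$. By iteration, $Y'$ differs from $H_A^{-m}Y'H^m$ by an operator of rank at most $mr$; the inverse is taken on the range of $\Pi_>$. Since $\|H_A^{-m}Y'H^m\|\le2^{-m}$, we get $\sigma_{mr+1}(Y')\le2^{-m}$. Therefore $\|\Pi u\|_1\le2r+n$.

Put $N_A^0(T)=\mathrm{Tr}_A(1+T^2H_A^2)^{-1}$, so that $n\le17N_A^0(T)$. Using (S1), and the Lemma for $f-g_-$, we obtain

$$S-S_T\le C[r+N_A^0(T)]. \tag{M4}$$

The difference $(TH_A-i)^{-1}-\Pi(TH-i)^{-1}\Pi$ has rank at most $r$ and norm at most 2. The imaginary part of its trace gives

$$|N_A^0(T)-N_A(T)|\le2r. \tag{M5}$$

This completes Eq. (6).

*Equation (7).* If $\Pi1_{H=0}\ne0$, the integral diverges and there is nothing to prove. Otherwise $X_t\to X$ in trace norm as $t\to\infty$, since A is finite. Integrate Eq. (M2) from $T$ to $\infty$, and apply the Lemma and (S1).

*The average over fillings.* We have $f(TH)=\int q(\mu)1_{H\le\mu/T}\,d\mu$. The claim follows from (S3). ∎

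## Proof of Theorem 3

Since $\gamma\ge\epsilon^{1/3}$, we have $T\le\epsilon^{-1/3}\log(1/\epsilon)/12$. Hence

$$\xi=7T\epsilon^{5/12}\le\epsilon^{1/12}\log(1/\epsilon).$$

For small enough $\epsilon_0$, Theorem 1 applies and gives $0\le S_T-\hat S\le Cr$.

If $H'$ is indistinguishable from $H$, the exact port response of $H$ is admissible for both lattices. The protocol returns one number from this record, so

$$|S_T(H')-S_T(H)|\le Cr. \tag{M6}$$

Applying Eq. (6) to $H'$ gives $S(H')\ge S_T(H)-Cr\ge\hat S-Cr$. This is the lower bound in Eq. (9).

For the upper bound, form $H'$ by deleting the $r'$ outer bonds of E. This is a pinching of $H$, so $\|H'\|\le1$. For $m\le R$, the operators $H^m$ and $H'^m$ agree on vectors supported in A and the ports. For times $s\le\gamma^{-1}\log(2/\epsilon)$, the two responses therefore differ by at most

$$2\sum_{m>R}\frac{s^m}{m!}\le2\sum_{m>R}e^{-m}\le2e^{-R}\le\epsilon.$$

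At later times they differ by at most $2e^{-\gamma s}\le\epsilon$. Thus $H'$ is indistinguishable from $H$.

In $H'$, the set $A\cup E$ is isolated. The off-diagonal blocks for the subsystems A and E are then adjoints of each other, so these subsystems have the same $S$ and the same $S_t$. The subsystem E has at most $r$ cut bonds in $H'$, and $H'_E=H_E$. Equation (M4) for E in $H'$ gives

$$S(H')\le S_t(H')+C[r+N_E^0(t)].$$

Equation (M5) for E in $H$ gives $N_E^0(t)\le N_E(t)+2(r+r')$. Finally, Eqs. (M3) and (M6) give $S_t(H')\le\hat S+Cr\log(et/T)$. ∎

## Proof of Theorem 4

In this subsection constants may depend on the crystal, and we take $r$ proportional to $L^{d-1}$. We first show that there are numbers $s_\tau$ such that, for large $\tau$,

$$S_\tau(L)=L^{d-1}[s_\tau+O(1)]\qquad\text{whenever }L\ge\tau\log^2\tau. \tag{M7}$$

*Reduction to finite range.* Let $F$ be the Taylor polynomial of $f(\tau x)$ of degree $\lceil e^2\tau\rceil$, evaluated at $H$. It is periodic, and its range is at most an integer $\rho$ comparable to $\tau$. We have $|f^{(n)}(0)|\le1$ and $\|[H^n,\Pi]\|_1\le2nr$. For any finite subsystem, it follows that

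$$\|\Pi[f(\tau H)-F]\Pi^\perp\|_1\le2r\sum_{n>e^2\tau}ne^{-n}\le Cr.$$

It therefore suffices to study $\mathcal S(Q|Q')=\mathcal S(\Pi_QF\Pi_{Q'})$. This quantity is monotone in both sets by (S2), and subadditive in $Q$ by (S4). It is additive over sets $Q$ more than $2\rho$ apart, because their rows have disjoint supports. By Eq. (M3), a cube $Q$ of side $\rho$ satisfies

$$\mathcal S(Q|Q^c)\le C\rho^{d-1}\log\tau. \tag{M8}$$

*Tiling the faces.* Let $m=\rho+\lceil\tau\log\tau\rceil$. For each of the $2d$ face directions $\nu$, take a box of depth $\rho$ and lateral side $m$, lying in a half-space against its boundary. Let $a_\nu$ be $\mathcal S(\text{box}\,|\,\text{other half-space})$, and put $s_\tau=m^{1-d}\sum_\nu a_\nu$. Covering the boxes by cubes and using Eq. (M8) shows that $s_\tau\le C\log\tau$.

Place such boxes in a regular grid on each face of A. Leave gaps $4\rho$ between them, and at least $4\rho$ to the edges of the face. Each face then holds

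$$(L/m)^{d-1}[1+O(\rho/m+m/L)]=(L/m)^{d-1}[1+O(1/\log\tau)]$$

boxes. They are more than $2\rho$ apart, and each couples to the exterior exactly as in the half-space. Together they contribute $L^{d-1}[s_\tau+O(1)]$ to $\mathcal S(A|A^c)$.

The remaining cells within $\rho$ of the exterior are covered by $O((L/\rho)^{d-1}/\log\tau)$ cubes of side $\rho$ inside A. By Eq. (M8), they add between 0 and $O(L^{d-1})$. Deeper rows vanish. This proves Eq. (M7).

*Comparison of scales.* Set $\tau=\ell/\log^2\ell$. For every $T'\ge\tau$, Eqs. (7) and (10) give

$$\frac{|S(\ell)-S_{T'}(\ell)|}{\ell^{d-1}}\le C\int_\tau^\infty\min\Big\{1,\sqrt{\ell\log(et)/t}\Big\}\frac{dt}t\le C\log\log\ell, \tag{M9}$$

as one sees by splitting the integral at $t=\ell\log\ell$.

If $L\le T$, this is Eq. (11). If $L>T$, Eq. (M3) gives $S_T(L)=S_\tau(L)+O(L^{d-1}\log\log\ell)$. Equation (M7), used at sizes $L$ and $\ell$, gives

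$$S_\tau(L)/L^{d-1}=S_\tau(\ell)/\ell^{d-1}+O(1).$$

Equation (M9) with $T'=\tau$ then completes Eq. (11).

*The measured and certifiable entropies.* Theorem 3 gives $\hat S=S_T+O(L^{d-1})$ and $S_{\rm cert}\ge\hat S-O(L^{d-1})$. It remains to bound $S_{\rm cert}$ from above.

For $L\le T$, use $S_{\rm cert}\le S(L)$. For $L>T$, take E to be a cubic shell of thickness $O(T)$, and put $t=T\log T$ in Eq. (9). Then $r'=O(L^{d-1})$, and Eq. (10) gives $N_E(t)=O(L^{d-1})$. Hence $S_{\rm cert}\le\hat S+O(L^{d-1}\log\log T)$. ∎

## Proof of Theorem 5

Put $\beta=\Delta/(2T)$. For the truncated Gaussian window,

$$f(Tx)=\frac12-\frac12\,\mathrm{erf}\frac{x}{2\sqrt\beta}+\frac1\pi\int_T^\infty e^{-\beta t^2}\frac{\sin xt}t\,dt.$$

For $|x|\ge\Delta$, use $\mathrm{erfc}\,y\le e^{-y^2}$ and $\int_T^\infty e^{-\beta t^2}dt/t\le e^{-\beta T^2}/(2\beta T^2)$. This gives

$$|f(Tx)-1_{x\le0}|\le\Big(\frac12+\frac1{\pi\Delta T}\Big)e^{-\Delta T/2}\le e^{-\Delta T/2}.$$

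Hence $\|X_T-X\|\le e^{-\Delta T/2}$. Our choice of $T$ gives $T\ge1$ and

$$e^{-\Delta T/2}=\sqrt\epsilon\,e^{\gamma T}=\epsilon^{\Delta/(4\gamma+2\Delta)}\le1.$$

Equation (4) and Weyl's inequality now give Eq. (13). ∎

## References

1. D. Gioev and I. Klich, Phys. Rev. Lett. **96**, 100503 (2006).
2. M. M. Wolf, Phys. Rev. Lett. **96**, 010404 (2006).
3. H. Leschke, A. V. Sobolev and W. Spitzer, Phys. Rev. Lett. **112**, 160403 (2014).
4. I. Peschel, J. Phys. A **36**, L205 (2003).
5. Z.-K. Lin et al., Measuring entanglement entropy and its topological signature for phononic systems, Nat. Commun. **15**, 1601 (2024).
6. Z. Cheng et al., Observation of critical topological phase transition, Nature **658**, 358 (2026).
7. Z.-K. Lin et al., Experimental observation of critical topology, Nature **658**, 365 (2026).
8. J.-X. Zhong, J. W. Kim, S. Longhi and Y. Jing, arXiv:2601.19749.
9. D. Burgarth and K. Maruyama, arXiv:0903.0612; D. Burgarth, K. Maruyama and F. Nori, arXiv:1004.5018.
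10. Z. Cheng et al., Scaling laws of entanglement entropy in fractal dimensions, arXiv:2610.41761.
11. M. I. Belishev, Inverse Problems **23**, R1 (2007).
12. L. Borcea, J. Garnier, A. V. Mamonov and J. Zimmerling, arXiv:2302.05988.
13. B. Beckermann and A. Townsend, SIAM J. Matrix Anal. Appl. **38**, 1227 (2017).
14. A. Kulikov and M. D. Larsen, arXiv:2603.23832.
15. H. Leschke, A. V. Sobolev and W. Spitzer, J. Phys. A **49**, 30LT04 (2016).
16. R. Bhatia, *Matrix Analysis* (Springer, 1997); B. Simon, *Trace Ideals and Their Applications* (AMS, 2005).
17. E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge University Press, 1995).
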